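# A short proof that 4-cores parametrise the solutions of x² + 2y² + 3z² = 48N + 30

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunat, Chapelier-Laget and Gerber proved that, up to a dihedral group of order 12, every integer solution of $x^2+2y^2+3z^2=48N+30$ comes from an extended affine Grassmannian element of type $A_3^{(1)}$. Their proof uses a computer enumeration and a verification of 144 cases. We replace it by one change of variables, one congruence modulo 8 and one modulo 3. The argument also gives the exact multiplicities and the orbit structure. We then give a short, type-free proof of their theorem that the fundamental group preserves the atomic length, and extend it from $\Lambda_0$ to every weight.

## 1. Statement and previous work

Let

$$V=\{r\in\mathbb R^4: r_1+r_2+r_3+r_4=0\},\qquad M=V\cap\mathbb Z^4,$$

$$L=\{r\in V: r_i-r_j\in\mathbb Z\text{ for all }i,j\}.$$

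Thus $M$ and $L$ are the root and weight lattices of type $A_3$. They index, respectively, the affine Grassmannian elements and the extended affine Grassmannian elements of type $A_3^{(1)}$. For an integer $N\ge 0$, put

$$U_N=\{(x,y,z)\in\mathbb Z^3: x^2+2y^2+3z^2=48N+30\}.$$

As in [BCG, §8], define $\varphi:V\to\mathbb R^3$ by

$$\varphi(r)=(12r_2+4r_3-1,\ \ 8r_3+1,\ \ 8r_1+4r_2+4r_3-3),$$

and let $G$ be the group generated by

$$R(x,y,z)=\Big(\frac{x-3z}{2},\,y,\,\frac{x+z}{2}\Big),\qquad s(x,y,z)=(x,y,-z).$$

Put $\tau=Rs$. The map $\varphi$ is a bijection, since one can solve successively for $r_3$, $r_2$, $r_1$ and $r_4$.

**Theorem 1.** *The group $G$ has order 12 and acts on $U_N$. For every $X=(x,y,z)\in U_N$ there are $g\in G$ and $r\in L$ with $g\varphi(r)=X$.*

*More precisely, the set $\{g\in G: gX\in\varphi(L)\}$ has exactly one element if $3\nmid y$. If $3\mid y$, it has exactly two elements, of the form $g$ and $\tau g$.*

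The existence statement is the main theorem of [BCG, §8.3].

**Previous work.** The proof in [BCG, §8.5] splits the solutions into twelve types and determines, with computer help, 60 admissible residue classes modulo $(12,8,4)$. It then tabulates a group element for each situation. The table has to be checked in 144 cases, of which samples are written out. I know of no other proof.

The rotation $R$ comes from the rank two theorem of Brunat and Nath on 3-cores [BN]. Ono and Sze [OS] related 4-cores of size $N$ to a different equation, the representation of $8N+5$ as a sum of three squares. Males and Tripp [MT] treat $t$-cores and sums of squares in general. Li, Zhang and Zhu [LZZ] recently continued the programme of [BCG] in classical affine types other than $A_n^{(1)}$.

**What is new.**

* Section 2 proves Theorem 1 from the definitions above. It uses no cited result, no table and no computer, and it constructs $g$ and $r$. The change of variables is the standard model of the hexagonal lattice. The observation is that in these coordinates both the action of $G$ and membership in $\varphi(L)$ become transparent.
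* Section 3 deduces the orbit results of [BCG, §8.6] and the construction of 4-cores of [BCG, §8.4]. It adds an exact counting identity.
* Section 4 is independent of the rest. It proves the other general theorem of [BCG], the invariance of the atomic length [BCG, §3.3], for all weights at once.

The rank two parametrisations in [BCG, §7] already have short proofs, and we do not revisit them.

## 2. Proof of Theorem 1

**Step 1: change of variables.** Keep $y$, and replace $(x,z)$ by

$$a=z,\qquad b=\frac{x-z}{2},\qquad c=-\frac{x+z}{2}.$$

Then $a+b+c=0$, $\ x=a+2b$, and $x^2+3z^2=2(a^2+b^2+c^2)$. Every point of $U_N$ has $x\equiv z\pmod 2$. So $U_N$ becomes the set of integer solutions of

$$y^2+a^2+b^2+c^2=24N+15,\qquad a+b+c=0. \tag{1}$$

In these coordinates

$$R(a,b,c)=-(c,a,b),\qquad s(a,b,c)=-(a,c,b),\qquad \tau(a,b,c)=(b,a,c).$$

In particular $R^3(a,b,c)=-(a,b,c)$. Hence $G$ consists of the twelve maps that permute $a,b,c$, multiply them by a common sign, and fix $y$. These maps preserve (1).

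**Step 2: reduction modulo 8.** Squares are $0$, $1$ or $4$ modulo 8. The four squares in (1) add up to $7$ modulo 8, so they are $1,1,1,4$ in some order. The numbers $a,b,c$ have sum zero, so they are not all odd.

Therefore $y$ is odd, and one of $a,b,c$ is $2$ modulo 4. The other two are odd with sum $2$ modulo 4, so they are both $1$ or both $-1$ modulo 4. Move the even entry to the last place and choose the sign. This shows that exactly two elements of $G$, say $g$ and $\tau g$, take a given $X\in U_N$ to a point with

$$a\equiv b\equiv 1\pmod 4. \tag{2}$$

**Step 3: the image of $L$.** Write a point of $U_N$ as $\varphi(r)$ with $r\in V$. The definition of $\varphi$ gives

$$r_1-r_4=\frac{a+3}{4},\qquad r_2-r_1=\frac{b-1}{4},\qquad r_2-r_3=\frac{x-2y+3}{12}.$$

We have $r\in L$ exactly when these three numbers are integers. For the first two, this is condition (2). If (2) holds, then $x=a+2b\equiv3\pmod 4$, and since $y$ is odd, $4$ divides $x-2y+3$. So a point of $U_N$ lies in $\varphi(L)$ if and only if it satisfies (2) and

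$$x\equiv -y\pmod 3. \tag{3}$$

**Step 4: reduction modulo 3.** On $U_N$ we have $x^2\equiv y^2$, so $x\equiv\pm y\pmod 3$. The swap $\tau$ fixes $y$ and negates $x$ modulo 3, because $x=a+2b\equiv a-b\pmod 3$. Hence exactly one of the two points $gX$, $\tau gX$ from Step 2 satisfies (3) if $3\nmid y$, and both do if $3\mid y$. ∎

## 3. Consequences

### 3.1 The orbits

**Corollary 2.** *Let $X=(x,y,z)\in U_N$.*

1. *The $G$-orbit of $X$ has 6 elements if $x\in\{0,3z,-3z\}$, and 12 elements otherwise.*
2. *If $3\mid y$ and the orbit has 12 elements, it contains exactly two points of $\varphi(L)$, and $\tau$ exchanges them. Otherwise it contains exactly one.*

*Proof.* The condition $x\in\{0,\pm3z\}$ says that two of $a,b,c$ are equal. It is therefore $G$-invariant, and we may assume $X\in\varphi(L)$. By Theorem 1, the stabiliser of $X$ lies in $\{1,\tau\}$. The element $\tau$ fixes $X$ exactly when $a=b$. Since $a,b$ are odd and $c$ is even, no other equality among $a,b,c$ is possible. This proves part 1.

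By Theorem 1 again, the orbit meets $\varphi(L)$ in $\{X\}$ if $3\nmid y$, and in $\{X,\tau X\}$ if $3\mid y$. This proves part 2. ∎

### 3.2 From a solution to a 4-core

For $r\in V$ put

$$\ell(r)=2|r|^2-3r_1-2r_2-r_3.$$

In the language of [BCG], this is the $\Lambda_0$-atomic length of the translation by $r$. The only fact about partitions that we need is the classical abacus bijection [GKS, Bijection 2]: *4-cores correspond bijectively to vectors $q\in M$, and the core corresponding to $q$ has size $2|q|^2+q_2+2q_3+3q_4=\ell(q)$.* Let $c_4(N)$ be the number of 4-cores of size $N$.

The fundamental group of type $A_3^{(1)}$ is generated by the following map, which preserves $L$:

$$\sigma(r)=\big(r_4+\tfrac34,\ r_1-\tfrac14,\ r_2-\tfrac14,\ r_3-\tfrac14\big).$$

**Corollary 3.** *Every $X\in U_N$ can be written as $X=g\varphi(\sigma^jq)$, where $g\in G$, $\ 0\le j\le 3$, and $q\in M$ corresponds to a 4-core of size $N$. There is one such triple $(g,j,q)$ if $3\nmid y$, and there are two if $3\mid y$. Consequently*

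$$|U_N|+\big|\{(x,y,z)\in U_N: 3\mid y\}\big|=48\,c_4(N).$$

*If $N\equiv1\pmod 3$, then $G$ acts freely on $U_N$, the triple is always unique, and $|U_N|=48\,c_4(N)$.*

*Proof.* Complete the square, as in [MT, Theorem 1.5]: the vector $v=8r-(3,1,-1,-3)$ satisfies $|v|^2=32\,\ell(r)+20$. If $\varphi(r)=(x,y,z)$ and $t=(x+y)/3$, then

$$v=(z-t,\ \ 2t-y,\ \ y,\ \ -z-t). \tag{4}$$

Hence

$$x^2+2y^2+3z^2=\tfrac32|v|^2=48\,\ell(r)+30.$$

The coordinates of any $r\in L$ lie in a single class of $\frac14\mathbb Z/\mathbb Z$, so $\varphi(r)$ is integral. Thus, for $r\in L$, we have $\varphi(r)\in U_N$ exactly when $\ell(r)=N$.

The map $\sigma$ sends $v$ to $(v_4,v_1,v_2,v_3)$, so it has order 4 and preserves $\ell$. It lowers the common class of the coordinates of $r$ by $\frac14$. Each $r\in L$ is therefore uniquely of the form $\sigma^jq$ with $0\le j\le3$ and $q\in M$, and $\ell(q)=\ell(r)$.

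Theorem 1 now gives the first two assertions. Counting the $12\cdot4\cdot c_4(N)$ triples gives the identity.

Finally, suppose $3\mid y$. Then $3\mid x$, and dividing the equation by 3 gives $z^2\equiv N+1\pmod 3$. This is impossible if $N\equiv1\pmod 3$. In that case the uniqueness in Theorem 1 holds for every $X$, so all stabilisers are trivial. ∎

The construction is explicit. Steps 2 and 4 give $g$, formula (4) gives $r$, and $y=8r_3+1\equiv1-2j\pmod 8$ gives $j$.

**Example.** Take $X=(-5,37,1)\in U_{57}$, as in [BCG, §8.4]. Here $(a,b,c)=(1,-3,2)$ satisfies (2), but (3) fails. Swapping $a$ and $b$ gives $\tau X=(-1,37,-3)$, so $v=(-15,-13,37,-9)$ and $j=2$. Shifting $v$ back by two places gives $(37,-9,-15,-13)$. Hence $q=(5,-1,-2,-2)$, and indeed $\ell(q)=57$.

**Existence of 4-cores.** As in [BCG], one recovers the known fact that $c_4(N)>0$ for all $N$ (see [O]) as soon as $U_N$ is nonempty. For this, [BCG] quotes the classification of the integers represented by $x^2+2y^2+3z^2$. The three-square theorem, that every positive integer not of the form $4^k(8m+7)$ is a sum of three squares, also suffices. Write $8N+5=A^2+B^2+C^2$ and use the classical identity

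$$(A+B-2C)^2+2(A+B+C)^2+3(A-B)^2=6(A^2+B^2+C^2).$$

## 4. Invariance of the atomic length

The identity $\ell\circ\sigma=\ell$ above is a special case of the theorem in [BCG, §3.3]. The proof there rests on a lemma checked type by type, and the authors ask for a more uniform argument. We give one.

The idea is that the fundamental group fixes the dual Weyl vector. In the untwisted setting, the corresponding statement that it fixes the point $\rho^\vee/h$ of the alcove appears in Thiel and Williams [TW, §2.4]. They deduce it from a lemma of Kostant, and they also prove an invariance statement for their size statistic. Working in the full space $\mathfrak h^*$ handles twisted types and arbitrary weights as well.

**Setting.** We use the standard notation of [K, Chapter 6] and [BCG, §§1–2]. As in the theorem of [BCG], the affine type is any type other than $A_{2n}^{(2)}$.

Let $\Phi_0\subset V_0$ be the finite root system and $W_0$ its Weyl group. The real space $\mathfrak h^*=V_0\oplus\mathbb R\delta\oplus\mathbb R\Lambda_0$ carries the normalised invariant form. The orthogonal complement of the simple roots $\alpha_0,\dots,\alpha_n$ is the line spanned by the isotropic vector $\delta=\sum a_i\alpha_i$. Put $h=\sum a_i>0$.

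For $\alpha\in\Phi_0$, put $k_\alpha=1$ in untwisted types and $k_\alpha=|\alpha|^2/2$ in twisted types. The real roots are the vectors $\alpha+m\delta$ with $\alpha\in\Phi_0$ and $m\in k_\alpha\mathbb Z$ [K, Proposition 6.3]. The lattice used in [BCG] is

$$L=\{q\in V_0:(q\mid\alpha)\in k_\alpha\mathbb Z\text{ for all }\alpha\in\Phi_0\}.$$

The extended affine Weyl group $\widehat W$ is generated by $W_0$ and the maps

$$t_q(\lambda)=\lambda+(\lambda\mid\delta)\,q-\Big((\lambda\mid q)+\tfrac12|q|^2(\lambda\mid\delta)\Big)\delta,\qquad q\in L.$$

Its elements are isometries fixing $\delta$. It acts on $V_0$ by the rule $w(\Lambda_0+p)\in\Lambda_0+w\cdot p+\mathbb R\delta$. The fundamental group $\Sigma\subset\widehat W$ is the stabiliser of the alcove

$$\mathcal A=\{p\in V_0:(\alpha_i\mid\Lambda_0+p)>0\text{ for }0\le i\le n\}.$$

Use the form to regard $\rho^\vee$ as a vector of $\mathfrak h^*$, so that $(\alpha_i\mid\rho^\vee)=1$ for all $i$. The atomic length is

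$$\mathscr L_\Lambda(w)=(\Lambda-w\Lambda\mid\rho^\vee).$$

**Theorem 4.** *For all $\sigma\in\Sigma$, $\ w\in\widehat W$ and $\Lambda\in\mathfrak h^*$, we have $\mathscr L_\Lambda(\sigma w)=\mathscr L_\Lambda(w)$.*

The theorem of [BCG, §3.3] is the case $\Lambda=\Lambda_0$.

*Proof.* We first check the standard fact that $\sigma$ permutes the simple roots. Since $t_q(\alpha+m\delta)=\alpha+(m-(\alpha\mid q))\delta$, the group $\widehat W$ permutes the real roots. A real root $\beta$ is positive exactly when $(\beta\mid\Lambda_0+p)>0$ for $p\in\mathcal A$, and

$$(\sigma\beta\mid\Lambda_0+\sigma\cdot p)=(\beta\mid\Lambda_0+p).$$

So $\sigma$ permutes the positive real roots, and hence the extreme rays $\mathbb R_{\ge0}\alpha_i$ of the cone they span. The only root on such a ray is $\alpha_i$, so $\sigma$ permutes the $\alpha_i$.

It follows that $\sigma\rho^\vee-\rho^\vee$ is orthogonal to every $\alpha_i$. Thus $\sigma\rho^\vee=\rho^\vee+\kappa\delta$ for some real $\kappa$. Comparing the squared norms of the two sides gives $0=2\kappa(\delta\mid\rho^\vee)=2\kappa h$, so $\sigma\rho^\vee=\rho^\vee$. Therefore $(\sigma w\Lambda\mid\rho^\vee)=(w\Lambda\mid\rho^\vee)$, which is the claim. ∎
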